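# The path homology algebra of a submanifold of projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hingston and Oancea computed the Pontryagin–Chas–Sullivan ring of the space of paths in $\mathbb CP^n$ with endpoints in $\mathbb RP^n$, with coefficients in $\mathbb F_2$. We describe the underlying differential graded algebra for every closed connected submanifold of $\mathbb CP^n$, $\mathbb HP^n$ and $\mathbb OP^2$, and give its homology ring explicitly over every field. For $\mathbb RP^k\subset\mathbb CP^n$ we give presentations over $\mathbb Z$ for all $k\le n$. We also decide formality and answer Ekholm's question on Hochschild homology.

## 1. Introduction

Throughout, $R$ is $\mathbb Z$ or a field, and manifolds are smooth, closed, connected and nonempty. We write $|\cdot|$ for homological degree and $\deg=-|\cdot|$ for cohomological degree.

For a submanifold $\iota:N\hookrightarrow M$, let $\mathcal P$ be the space of paths in $M$ with both endpoints in $N$. Let $o_N$ be the orientation system of $N$ over $R$. Intersecting endpoints and concatenating makes
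$$\mathbb H(N;R)=H_{*+\dim N}(\mathcal P;\mathrm{ev}_0^*o_N)$$
a graded algebra [Su, HO]. It is the homology of a dg algebra $\mathcal A(N;R)$, the chain model of Blumberg, Cohen and Teleman [BCT], recalled in §2. All chain-level statements below refer to this model.

### Previous results

Hingston and Oancea [HO, Theorem 1] treat $\mathbb RP^n\subset\mathbb CP^n$ over $\mathbb F_2$. Their generators have degrees $|H|=-1$, $|S|=1$, $|T|=0$, $|Y|=n$. Their relations are $[H,Y]=H^{n+1}=0$ together with:

* for $n$ odd (generators $H,S,Y$): $[H,S]=1$, $S^2=0$, and $[S,Y]=H^{n-1}Y^2$ or $0$ according as $n\equiv1$ or $3 \pmod 4$;
* for $n$ even (generators $H,T,Y$): $[H,T]=H$, $[T,Y]=Y$, $T^2=T$.

Over $\mathbb Z$ they compute only the homology groups. They ask for the ring of $\mathbb RP^k\subset\mathbb CP^n$ when $k<n$, and for the $A_\infty$-structure on chains. They also record Ekholm's question: is the Hochschild homology of their algebra the homology of the free loop space $L\mathbb CP^n$?

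Stegemeyer [St] proved homotopy invariance of the product and obtained formulas for null-homotopic inclusions. These include $\mathbb RP^k\subset\mathbb CP^n$ only for $k\le1$. Riegel [Ri] gave a Morse model for the product.

In [BCT] it is asked for which $N$ the Hochschild cohomology of $\mathcal A(N)$ is the Chas–Sullivan ring of $M$. A positive answer is announced there for several classes, including null-homotopic inclusions and fibre inclusions. Shamir [Sh] studied that question for compact Lie groups. To my knowledge, the three questions from [HO] above have remained open.

### New results

From now on $M$ is simply connected and
$$H^*(M;R)=A:=P/(x^m),\qquad P=R[x],\qquad m=n+1\ge2,\qquad \deg x=\nu\ \text{ even}.$$
This covers $\mathbb CP^n$, $\mathbb HP^n$ and $\mathbb OP^2$. Let $t$ be a variable with $|t|=\nu m-2$.

Triangulate the pair $(M,N)$, order the vertices, and represent $x$ by a simplicial cocycle $\xi$. Let $V_N$ be the simplicial cochain complex of $N$, made a dg $P$-module by cup product with $\xi$.

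A *datum* is a pair $(Q,\sigma)$ as follows.

* $Q$ is a dg $P$-module with a finite ordered basis in cohomological degrees $\ge0$. The differential $d$ sends each basis element into the span of the earlier ones.
* $\sigma:Q\to Q$ is $P$-linear, with $\deg\sigma=\nu m-1$, $\ d\sigma+\sigma d=x^m$ and $\sigma^2=0$.

Then $\delta=d+t\sigma$ satisfies $\delta^2=tx^m$. Let $\mathcal E(Q,\sigma)$ be the matrix algebra $\operatorname{End}_{R[x,t]}(Q[t])$, with the graded commutator $[\delta,-]$ as differential.

**Theorem A (all submanifolds).** Let $N\subset M$ be any submanifold.

1. There is a datum $(Q,\sigma)$ with a $P$-linear quasi-isomorphism $Q\to V_N$. For every such datum, $\mathcal A(N;R)\simeq\mathcal E(Q,\sigma)$ as dg algebras.

2. Let $R$ be a field. Write $H^*(N;R)=\bigoplus_\alpha P/(x^{a_\alpha})$, with the summand $\alpha$ generated in cohomological degree $g_\alpha$. The pairs $(a_\alpha,g_\alpha)$ determine $\mathcal A(N;R)$ up to quasi-isomorphism. The algebra $\mathbb H(N;R)$ is spanned over the central variable $t$ by classes
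$$\phi^i_{\beta\alpha}\quad(i\ge\max(0,a_\beta-a_\alpha)),\qquad \psi^i_{\beta\alpha}\quad(i\ge\max(0,a_\alpha+a_\beta-m)),$$
with $|\phi^i_{\beta\alpha}|=g_\alpha-g_\beta-\nu i$ and $|\psi^i_{\beta\alpha}|=g_\alpha-g_\beta+\nu(a_\alpha-i)-1$. We have
$$\phi^i_{\beta\alpha}=0\ \ (i\ge a_\beta),\qquad t\phi^i_{\beta\alpha}=0\ \ (i\ge m-a_\alpha),\qquad \psi^i_{\beta\alpha}=0\ \ (i\ge\min(a_\alpha,a_\beta)).$$
The elements $t^l\phi^i_{\beta\alpha}$ and $t^l\psi^i_{\beta\alpha}$ not killed by these rules form an $R$-basis. Products with unequal inner indices vanish, and
$$\phi^i_{\gamma\beta}\phi^j_{\beta\alpha}=\phi^{i+j}_{\gamma\alpha},\qquad \phi^i_{\gamma\beta}\psi^j_{\beta\alpha}=\psi^{i+j}_{\gamma\alpha},$$
$$\psi^i_{\gamma\beta}\phi^j_{\beta\alpha}=\psi^{i+j+a_\alpha-a_\beta}_{\gamma\alpha},\qquad \psi^i_{\gamma\beta}\psi^j_{\beta\alpha}=-t\,\phi^{i+j+m-a_\alpha-a_\beta}_{\gamma\alpha}.$$

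**Theorem B (integral rings).** Let $M=\mathbb CP^n$ and $1\le k\le n$. Then $\mathcal A(\mathbb RP^k;\mathbb Z)$ is quasi-isomorphic to the algebra of $4\times4$ matrices over $\mathbb Z[x,t]$, with $\delta$ given by (5.1) or (5.2). Here $|x|=-2$ and $|t|=2n$. Put $\tau=tx^{n-k}$. As an algebra over the central variables $x,t$, the ring $\mathbb H(\mathbb RP^k;\mathbb Z)$ has the following presentation.

1. For $k=2a-1$, the generators are $s,u,w$, of degrees $1,k,-k$. The relations are
$$2x=x^a=xw=0,\qquad s^2=w^2=su+us=0,$$
$$u^2=-\tau,\qquad sw+ws=x^{a-1},\qquad uw+wu=2.$$

2. For $k=2b$, the generators are $p,q,r,y$, of degrees $1,-1,k-1,k$. The relations are
$$2x=x^{b+1}=xp=2q=2r=x^bq=x^br=x^by=0,\qquad 2y=\tau x^b,$$
together with the following table (row times column).

| | $p$ | $q$ | $r$ | $y$ |
|---|---|---|---|---|
| $p$ | $2x^{b-1}y$ | $0$ | $2y$ | $0$ |
| $q$ | $0$ | $0$ | $xy$ | $0$ |
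| $r$ | $0$ | $xy$ | $\tau x$ | $\tau q$ |
| $y$ | $\tau x^{b-1}q$ | $0$ | $\tau q$ | $0$ |

Corollary 4 gives the mod 2 presentations for all $k$. It shows that the distinction modulo 4 in [HO] disappears after a change of generators. It also shows that the presentation printed there for even $n$ needs two more relations.

In the next theorem, Hochschild homology is graded by total degree.

**Theorem C (formality and Hochschild homology).** Let $N\ne M$.

1. $\mathcal A(N;R)$ is derived Morita equivalent to $C_*(\Omega M;R)$. Hence $HH_*(\mathcal A(N;R))\cong H_*(LM;R)$. Over a field, $HH^*(\mathcal A(N;R))$ is the Chas–Sullivan ring of $M$.
2. Over a field, the following are equivalent:
   * $n=1$;
   * $\mathcal A(N;R)$ is formal;
   * $HH_*(\mathbb H(N;R))\cong H_*(LM;R)$ as graded vector spaces.
3. For $\mathbb RP^n\subset\mathbb CP^n$ with $n\ge2$, no degree shift of $HH_*(\mathbb H(\mathbb RP^n;\mathbb F_2))$ is isomorphic to $H_*(L\mathbb CP^n;\mathbb F_2)$.

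Thus Ekholm's question has a negative answer for every $n\ge2$, while its chain-level version has a positive answer for every $n$. The question of [BCT] has a positive answer for every submanifold of these $M$; the case $N=M$ is noted in [BCT].

The method combines known tools. Section 2 follows the viewpoint of [BCT] and the Koszul duality of [DGI]. We include proofs because [BCT] is an announcement. Section 3 adapts the resolution of Shamash and Eisenbud [Sha, Ei]; see also [AB]. Matrix factorizations appear in a related string topology setting in [Po].

## 2. Reduction to cochains

Let $\mathrm{Loc}(X)$ be the dg category of derived local systems of $R$-modules on $X$. For connected $X$, this is the derived category of dg modules over $C_*(\Omega X;R)$. All Hom complexes in this section are derived. The constant system $R_X$ has $\operatorname{End}(R_X)=C^*(X;R)$. We use three standard facts.

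**(L1)** Pullback $g^*$ along $g:X\to Y$ has a left adjoint $g_!$. If $g$ is a fibration, the stalks of $g_!R_X$ are the chains on the fibres, $g_!$ commutes with base change, and $H_*(Y;G\otimes g_!R_X)=H_*(X;g^*G)$.

**(L2)** Let $\omega$ be $o_N$ placed in homological degree $-\dim N$, so that $[N]\in H_0(N;\omega)$. For every $L\in\mathrm{Loc}(N)$, the map
$$H_*\operatorname{Hom}(R_N,L)\to H_*(N;\omega\otimes L),\qquad h\mapsto h_*[N],$$
is an isomorphism. For $L$ concentrated in one degree this is classical Poincaré duality. The general case follows by truncating $L$, since $N$ is finite-dimensional; see also [Ma].

**(L3)** Gysin maps, defined by excision and the Thom isomorphism, are natural in derived local coefficients. For a fibration $g:X\to Y$ and a submanifold $Y'\subset Y$ of finite codimension, the Gysin map of $g^{-1}Y'\subset X$ is that of $Y'\subset Y$ with coefficients tensored by $g_!R_X$.

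Let $\kappa:\mathcal C\hookrightarrow\mathcal P\times\mathcal P$ be the space of composable pairs, and let $c:\mathcal C\to\mathcal P$ be concatenation. The product on $\mathbb H(N;R)=H_*(\mathcal P;\mathrm{ev}_0^*\omega)$ is
$$\beta*\beta'=c_*\kappa^!(\beta\times\beta').$$
Signs follow the Koszul rule, and the Thom class is normalized so that the constant paths give the unit. Following [BCT], define
$$\mathcal A(N;R)=\operatorname{End}_{\mathrm{Loc}(M)}(\iota_!R_N)^{\mathrm{op}}.$$

**Proposition 1.** $H_*\mathcal A(N;R)\cong\mathbb H(N;R)$ as algebras.

*Proof.* Replace $\iota$ by the fibration $\{\gamma:\gamma(1)\in N\}\to M$, $\gamma\mapsto\gamma(0)$. Its restriction over $N$ is $\mathrm{ev}_0:\mathcal P\to N$. By (L1),
$$L:=\iota^*\iota_!R_N=(\mathrm{ev}_0)_!R_{\mathcal P},\qquad \mathbb H(N;R)=H_*(N;\omega\otimes L).$$

A class $g\in H_*\operatorname{End}(\iota_!R_N)$ acts on this group through the coefficients. It also has an adjoint $\hat g:R_N\to L$. By adjunction and (L2), $\Phi(g)=\hat g_*[N]$ is an additive isomorphism onto $\mathbb H(N;R)$. It satisfies $\Phi(gh)=g_*\Phi(h)$. So it suffices to prove
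$$g_*\beta=(-1)^{|g||\beta|}\,\beta*\Phi(g).\tag{2.1}$$

The morphism $g$ is $\iota_!\hat g$ followed by the counit $\iota_!\iota^*\iota_!R_N\to\iota_!R_N$. The stalk of $\iota_!\iota^*\iota_!R_N$ at $z\in M$ consists of chains on composable pairs: a path from $z$ to $N$, followed by an element of $\mathcal P$. The counit concatenates them. Hence $g_*\beta=c_*(\mathrm{ev}_1^*\hat g)_*\beta$, where
$$(\mathrm{ev}_1^*\hat g)_*:H_*(\mathcal P;\mathrm{ev}_0^*\omega)\to H_*(\mathcal P;\mathrm{ev}_0^*\omega\otimes\mathrm{ev}_1^*L)=H_*(\mathcal C;\mathrm{ev}_0^*\omega).$$

Let $\Gamma:\mathcal P\to\mathcal P\times N$ be the graph of $\mathrm{ev}_1$. It is a section of the projection, so $\Gamma^!(\beta\times[N])=\beta$. The preimage of the graph under $1\times\mathrm{ev}_0$ is $\mathcal C$. Thus (L3) gives
$$(-1)^{|g||\beta|}\kappa^!(\beta\times\hat g_*[N])=\Gamma^!(\mathrm{pr}_2^*\hat g)_*(\beta\times[N])=(\mathrm{ev}_1^*\hat g)_*\beta .$$
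Applying $c_*$ proves (2.1). ∎

Let $j$ be the inclusion of a point in $M$, and let $\mathcal T\subset\mathrm{Loc}(M)$ be the thick subcategory generated by $j_!R$. A finite cell decomposition of $N$ shows that $\iota_!R_N\in\mathcal T$.

**Proposition 2.** There is a fully faithful contravariant dg functor from $\mathcal T$ to the derived category of $A$. It sends $j_!R$ to $R=A/(x)$ and $\iota_!R_N$ to $V_N$. In particular,
$$\mathcal A(N;R)\simeq\operatorname{REnd}_A(V_N).$$

*Proof.* The functor $D=\operatorname{Hom}(-,R_M)$ takes values in $C^*(M)$-modules. By adjunction, $D(j_!R)=R$ and $D(\iota_!R_N)=C^*(N)$.

Full faithfulness can be checked on the generator $j_!R$. There it concerns the map
$$C_*(\Omega M)\to\operatorname{RHom}_{C^*(M)}(R,R)=\operatorname{RHom}_R\big(R\otimes^L_{C^*(M)}R,\,R\big).$$
This is the transpose of the Eilenberg–Moore map $R\otimes^L_{C^*(M)}R\to C^*(\Omega M)$. That map is a quasi-isomorphism because $M$ is simply connected and of finite type [EM]. Each $H_i(\Omega M;R)$ is finitely generated, so the transpose is a quasi-isomorphism too.

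Restriction from singular to simplicial cochains is a quasi-isomorphism of dg algebras, compatible with $\iota$. The simplicial cochains of $M$ vanish above degree $\dim M=\nu n$, so $\xi^m=0$ as a cochain. Therefore $x\mapsto\xi$ is a quasi-isomorphism of dg algebras from $A$ to the simplicial cochains of $M$. Under these equivalences $C^*(N)$ becomes $V_N$. ∎

## 3. The matrix model

Given a datum $(Q,\sigma)$, put
$$F(Q,\sigma)=\bigoplus_{l\ge0}(Q/x^mQ)\,t^{-l},\qquad\text{where } t\cdot t^{0}=0.$$
With differential $\delta=d+t\sigma$, this is a semifree dg $A$-module. The algebra $\mathcal E(Q,\sigma)$ acts on it $A$-linearly, compatibly with the differentials.

**Lemma 3.** Let $V$ be a dg $A$-module concentrated in cohomological degrees $[0,\nu m-2]$. Let $\epsilon:Q\to V$ be a $P$-linear quasi-isomorphism. Write $F=F(Q,\sigma)$ and $\mathcal E=\mathcal E(Q,\sigma)$.

(a) $F$ is a semifree resolution of $V$ over $A$.

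(b) The map $\mathcal E\to\operatorname{Hom}_P(Q,V)[t]$, $g\mapsto\epsilon g$, is a quasi-isomorphism. The target has differential $h\mapsto d_Vh-(-1)^{|h|}h\delta$.

(c) $\mathcal E\to\operatorname{End}_A(F)=\operatorname{REnd}_A(V)$ is a quasi-isomorphism of dg algebras.

*Proof.* The image of $\sigma$ lies in cohomological degrees $\ge\nu m-1$, so $\epsilon\sigma=0$. Hence the map in (b) is a chain map. So is the map $F\to V$ given by $\epsilon$ for $l=0$ and by zero for $l>0$.

(a) Multiplication by $x^m$ is injective on $Q$ and zero on $H(Q)$. If $z$ is a cocycle, then $d\sigma z=x^mz$. The long exact sequence of $0\to Q\to Q\to Q/x^mQ\to0$ therefore gives
$$H(Q/x^mQ)=H(Q)\oplus\sigma H(Q),$$
with $\sigma$ injective on the first summand.

Filter $F$ by $l$. This filtration is bounded below and exhaustive. On the first page of its spectral sequence, the differential $t\sigma$ kills each $\sigma H(Q)t^{-l}$. For $l\ge1$ it maps $H(Q)t^{-l}$ isomorphically onto $\sigma H(Q)t^{-l+1}$. Only $H(Q)t^0$ survives. Thus $Q\to F$ is a quasi-isomorphism, and hence so is $F\to V$.

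(b) Let $Z$ be the cone of the map. Multiplication by $t$ is injective on $Z$. The quotient $Z/tZ$ is the cone of $\operatorname{End}_P(Q)\to\operatorname{Hom}_P(Q,V)$, which is acyclic because $Q$ is semifree. So $t$ acts bijectively on $H(Z)$.

Since $[\delta,\sigma]=x^m$, the element $x^m$ acts as zero on $H(\mathcal E)$. Hence $H(\mathcal E)$ injects into $H(\mathcal E/x^m\mathcal E)$. Both $\mathcal E/x^m\mathcal E$ and $\operatorname{Hom}_P(Q,V)[t]$ vanish in large cohomological degrees, so $H(Z)$ does too. As $t$ is bijective and has nonzero degree, $H(Z)=0$.

(c) The complex $\operatorname{Hom}_P(Q,V)$ is bounded, so $\operatorname{Hom}_A(F,V)=\operatorname{Hom}_P(Q,V)[t]$. The map in (b) is the composite
$$\mathcal E\to\operatorname{End}_A(F)\to\operatorname{Hom}_A(F,V).$$
The second arrow is a quasi-isomorphism by (a). Hence so is the first. ∎

*Proof of Theorem A(1).* The second assertion follows from Proposition 2 and Lemma 3, since $\dim N\le\nu n\le\nu m-2$.

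For existence, put $W=P\otimes_RV_N$, with $x$ acting on the first factor and $\xi$ on the second. Let $Q=W\oplus\theta W$, where $\deg\theta=\nu-1$. Define
$$d(v+\theta v')=d_Wv+(x-\xi)v'-\theta\,d_Wv',\qquad \sigma(v+\theta v')=\theta\sum_{i=0}^{n}x^i\xi^{n-i}v.\tag{3.1}$$
Then $\sigma^2=0$ and $d\sigma+\sigma d=x^m-\xi^m=x^m$. The operator $x-\xi$ is injective on $W$ with cokernel $V_N$. So the projection $Q\to V_N$ is a quasi-isomorphism. ∎

## 4. Field coefficients

*Proof of Theorem A(2).* Let $Q$ have basis $e_\alpha,f_\alpha$, with $\deg e_\alpha=g_\alpha$ and $\deg f_\alpha=g_\alpha+\nu a_\alpha-1$. Define $\delta=d+t\sigma$ by
$$\delta f_\alpha=(-1)^{g_\alpha}x^{a_\alpha}e_\alpha,\qquad \delta e_\alpha=(-1)^{g_\alpha}\,tx^{m-a_\alpha}f_\alpha.$$
Send $e_\alpha$ to a cocycle $v_\alpha\in V_N$ generating the summand $\alpha$. Send $f_\alpha$ to a primitive of $(-1)^{g_\alpha}\xi^{a_\alpha}v_\alpha$. This is a quasi-isomorphism $Q\to V_N$, so Theorem A(1) applies.

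Consider maps from the block $\alpha$ to the block $\beta$, and write $a=a_\alpha$, $b=a_\beta$. For $\lambda,\mu\in R[x,t]$, define
$$\Delta(\lambda,\mu):\ e_\alpha\mapsto\lambda e_\beta,\ \ f_\alpha\mapsto\mu f_\beta,\qquad\quad \nabla(\lambda,\mu):\ f_\alpha\mapsto\lambda e_\beta,\ \ e_\alpha\mapsto\mu f_\beta.$$
Up to the overall sign $(-1)^{g_\beta}$,
$$[\delta,\Delta(\lambda,\mu)]=\nabla\big(\mu x^b-\lambda x^a,\ \ t\lambda x^{m-b}-t\mu x^{m-a}\big),$$
$$[\delta,\nabla(\lambda,\mu)]=\Delta\big(\mu x^b+t\lambda x^{m-a},\ \ \mu x^a+t\lambda x^{m-b}\big).$$

A cocycle of either kind is therefore determined by $\lambda$.

* For $\Delta$, the cocycles correspond to $\lambda\in(x^{\max(0,b-a)})$ and the coboundaries to $\lambda\in(x^b,tx^{m-a})$.
* For $\nabla$, the cocycles correspond to $\lambda\in(x^{\max(0,a+b-m)})$ and the coboundaries to $\lambda\in(x^a,x^b)$.

Set
$$\phi^i_{\beta\alpha}=\Delta(x^i,x^{i+a-b}),\qquad \psi^i_{\beta\alpha}=\nabla(x^i,-tx^{i+m-a-b}).$$
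The description of the basis follows. Composing these maps and reading off $\lambda$ gives the four product formulas, which already hold for the cocycles. ∎

**Corollary 4.** For $M=\mathbb CP^n$ and $1\le k\le n$, the $\mathbb F_2[t]$-algebra $\mathbb H(\mathbb RP^k;\mathbb F_2)$ has the following presentation. The degrees are $|H|=-1$, $|S|=1$, $|T|=0$, $|Y|=k$, $|U|=k+1$.

1. For $k$ odd, the generators are $H,S,Y$, with
$$[H,S]=1,\qquad [H,Y]=[S,Y]=S^2=H^{k+1}=0,\qquad Y^2=tH^{2(n-k)}.$$
2. For $k<n$ with $k$ even, the generators are $H,T,U$, with
$$T^2=T,\quad [H,T]=H,\quad H^kT=TU=UT=[H^2,U]=0,\quad U^2=t(1+T)H^{2(n-k-1)}.$$
3. For $k=n$ even, the generators are $H,T,Y$, with
$$T^2=T,\quad [H,T]=H,\quad [T,Y]=Y,\quad [H,Y]=H^nT=H^nY=0,\quad Y^2=t.$$

*Proof.* The class $x$ restricts to $h^2\in H^*(\mathbb RP^k;\mathbb F_2)=\mathbb F_2[h]/(h^{k+1})$. So there are two blocks, with $(a_0,g_0)=(\lfloor k/2\rfloor+1,\,0)$ and $(a_1,g_1)=(\lceil k/2\rceil,\,1)$. In the relevant cases put
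$$H=\phi^0_{10}+\phi^1_{01},\quad S=\phi^0_{01},\quad T=\phi^0_{11},\quad U=\psi^0_{00}.$$
Put $Y=\psi^0_{00}+\psi^0_{11}$ in case 1 and $Y=\psi^0_{01}+\psi^0_{10}$ in case 3. The relations hold by Theorem A(2).

In case 1, the relations $[H,S]=1$, $S^2=0$ present the algebra of $2\times2$ matrices over $\mathbb F_2[x]$, where $x=H^2$. The presented algebra and $\mathbb H$ are thus both the algebra of $2\times2$ matrices over $\mathbb F_2[x,Y,t]/(x^{a_0},\,Y^2-tx^{n-k})$.

In cases 2 and 3, the relations make $H^2$ central and give $H^{k+1}=H^k(HT+TH)=0$. In case 2 they also give $UHU=U(HT+TH)U=0$. The presented algebra is then spanned over $\mathbb F_2[t]$ by
$$H^i(1+T),\ H^iU\quad(i\le k),\qquad H^iT,\ H^iUH\quad(i<k).$$
In case 3 it is spanned over $\mathbb F_2$ by $H^n$ and by $H^iY^lT$, $H^iY^l(1+T)$ for $i<n$, $l\ge0$. In each case the resulting $\mathbb F_2$-spanning set maps bijectively onto the basis in Theorem A(2). ∎

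**Comparison with [HO].** For odd $n$, the substitution $Y\mapsto Y+H^nY^2$ exchanges the two odd presentations in [HO]. Indeed, it fixes the central element $Y^2$, and $[S,H^n]=H^{n-1}$.

For even $n$, the relations $H^nT=H^nY=0$ are absent from the printed theorem, although the additive basis in [HO] agrees with ours. The printed relations do not suffice. The algebra they define acts on $\mathbb F_2[H,Y]/(H^{n+1})$ in two ways, with $T$ projecting onto the monomials of odd, or of even, total exponent. So $H^nT$ and $H^n(1+T)$ are linearly independent in that algebra. But $\mathbb H_{-n}=H_0(\mathcal P;\mathbb F_2)$ is one-dimensional.

## 5. Proof of Theorem B

Let $V=V_{\mathbb RP^k}$. The even-degree integral cohomology of $\mathbb RP^k$ is $P/(2x,x^{\lfloor k/2\rfloor+1})$. The odd-degree cohomology is $H^k=\mathbb Z$ for odd $k$, and is zero for even $k$.

Choose $\eta\in V^1$ with $d\eta=2\xi$ whose mod 2 reduction represents the generator $h$ of $H^1(\mathbb RP^k;\mathbb F_2)$. For $k\ge2$ any primitive of $2\xi$ will do, since its reduction has integral Bockstein $x\ne0$. For $k=1$ take a cocycle generating $H^1$.

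### The case $k=2a-1$

Let $Q=P\otimes\Lambda(\theta_1,\theta_2)$, with $\deg\theta_1=1$ and $\deg\theta_2=k$. Write $\partial_i=\partial/\partial\theta_i$, and let $\theta_i$ also denote left multiplication. Define a datum by
$$\delta=2x\,\partial_1+x^a\partial_2+\tau x^a\theta_2.\tag{5.1}$$
The first two terms form $d$, and $\delta^2=\tau x^{2a}=tx^m$.

The $d$-cocycles in $P\theta_1\oplus P\theta_2$ are the multiples of $w=2\theta_2-x^{a-1}\theta_1$. Also $d(\theta_1\theta_2)=xw$. Hence
$$H(Q)=P/(2x,x^a)\oplus\mathbb Z\,w.$$

The top-degree cochain $\xi^{a-1}\eta$ represents $h^k\neq0$ modulo 2. So its class is an odd multiple of a generator of $H^k=\mathbb Z$. Choose $\zeta\in V^k$ such that $2\zeta-\xi^{a-1}\eta$ represents a generator. Since $V$ vanishes above degree $k$, the assignment
$$1\mapsto1,\qquad\theta_1\mapsto\eta,\qquad\theta_2\mapsto\zeta,\qquad\theta_1\theta_2\mapsto0$$
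is a chain map $Q\to V$. It is a quasi-isomorphism, so Theorem A(1) applies.

In $\mathcal E$ put $s=-\partial_1$ and $u=\partial_2-\tau\theta_2$. The sixteen ordered square-free monomials in $\theta_1,\theta_2,s,u$ form a $\mathbb Z[x,t]$-basis of $\mathcal E$. We have
$$[\delta,\theta_1]=2x,\qquad[\delta,\theta_2]=x^a,\qquad[\delta,s]=[\delta,u]=0.$$
Thus $\mathcal E\cong(Q,d)[t]\otimes\mathbb Z\{1,s,u,su\}$ as a complex, and
$$H(\mathcal E)=H(Q)[t]\otimes\mathbb Z\{1,s,u,su\}.$$

The six quadratic relations among $s,u,w$ hold in $\mathcal E$, by the anticommutation rules for the $\theta_i$ and $\partial_i$. The relations $2x=x^a=xw=0$ hold in homology. Conversely, the quadratic relations reduce every word to the monomials $w^is^ju^l$ with $i,j,l\le1$. The presented algebra is therefore a quotient of the displayed module, compatibly with its map to $H(\mathcal E)$. That map is thus an isomorphism.

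### The case $k=2b$

Let $Q$ have basis $e_0,e_1,f_0,f_1$ in cohomological degrees $0,1,k+1,k$. Set
$$\delta e_0=\tau x^bf_0,\quad \delta e_1=2xe_0+\tau x^{b+1}f_1,\quad \delta f_0=x^{b+1}e_0,\quad \delta f_1=x^be_1-2f_0.\tag{5.2}$$
The terms containing $\tau$ form $t\sigma$. We have $\sigma^2=0$ and $\delta^2=\tau x^{2b+1}=tx^m$, so this is a datum.

The complex $(Q,d)$ is a free resolution of $\bar V=P/(2x,x^{b+1})$. Its augmentation $\epsilon:Q\to\bar V$ takes the coefficient of $e_0$. The assignment $e_0\mapsto1$, $e_1\mapsto\eta$, $f_0,f_1\mapsto0$ is a chain map $Q\to V$, because $V$ vanishes above degree $k$. It is a quasi-isomorphism, so Theorem A(1) applies.

We compute $H(\mathcal E)$ by applying Lemma 3(b) to $\bar V$. Write $h\in\operatorname{Hom}_P(Q,\bar V)[t]$ as the row $(c_0,c_1,c_2,c_3)\in\bar V[t]^4$ of its values on $e_0,e_1,f_0,f_1$. Then
$$h\delta=(\tau x^bc_2,\ 0,\ 0,\ x^bc_1-2c_2).$$
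So $h$ is a cocycle exactly when $c_1\in(2,x)$ and $c_2\in(x)$. The coboundaries are generated by $(0,0,0,x^b)$ and $(\tau x^b,0,0,-2)$.

Define four elements of $\mathcal E$ by their values on the basis.

| $g$ | $g(e_0)$ | $g(e_1)$ | $g(f_0)$ | $g(f_1)$ | row $\epsilon g$ |
|---|---|---|---|---|---|
| $p$ | $0$ | $2e_0+\tau x^bf_1$ | $0$ | $-x^{b-1}e_1$ | $(0,2,0,0)$ |
| $q$ | $0$ | $xe_0$ | $0$ | $-f_0$ | $(0,x,0,0)$ |
| $r$ | $-\tau f_0$ | $-\tau xf_1$ | $xe_0$ | $e_1$ | $(0,0,x,0)$ |
| $y$ | $0$ | $\tau f_0$ | $0$ | $e_0$ | $(0,0,0,1)$ |

Substitution in (5.2) shows that $p,q,r$ anticommute with $\delta$ and that $y$ commutes with $\delta$. So all four are cocycles. The identity has row $(1,0,0,0)$.

In $\bar V[t]$ we have $(2,x)=2\mathbb Z[t]\oplus(x)$ and $(x)\cong\mathbb F_2[x,t]/(x^b)$. It follows that $1,p,q,r,y$ generate $H(\mathcal E)$ as a $\mathbb Z[x,t]$-module, with exactly the linear relations in Theorem B(2).

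The row of a product $gg'$ is $(\epsilon g)g'$. For $h=(c_0,c_1,c_2,c_3)$, the table gives
$$hp=(0,\ 2c_0+\tau x^bc_3,\ 0,\ -x^{b-1}c_1),\qquad hq=(0,\ xc_0,\ 0,\ -c_2),$$
$$hr=(-\tau c_2,\ -\tau xc_3,\ xc_0,\ c_1),\qquad hy=(0,\ \tau c_2,\ 0,\ c_0).$$
Inserting the four rows yields the multiplication table in Theorem B(2). Signs can be dropped because every entry is killed by 2. A module presentation together with all products of the module generators is an algebra presentation. ∎

## 6. Proof of Theorem C

We use the following known results.

* Hochschild homology and the Hochschild cohomology ring are derived Morita invariants [Ke].
* $HH_*(C_*\Omega M)\cong H_*(LM)$ [Go].
* For closed oriented $M$, the ring $HH^*(C_*\Omega M)$ is the Chas–Sullivan ring [Ma].
* Over a field, Hochschild homology satisfies the Künneth formula and commutes with localization at central elements. It has infinite total dimension for $R[z]/(z^l)$ with $l\ge2$, and for an exterior algebra on one odd generator [Lo].

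**(1)** Since $N\ne M$, the module $V_N$ lies in cohomological degrees $[0,\nu n-1]$. Let $C$ be the cone of multiplication by $x$ on $V_N$. Take $Q$ as in (3.1), and let $K=\Lambda(\vartheta)\otimes Q$, with $d\vartheta=x$, be the cone of $x$ on $Q$. Multiplication by $x^{m-1}\vartheta$ makes $K$ a datum.

There are $P$-linear quasi-isomorphisms $K\to C$ and $K\to Q/xQ$. Both targets are dg $A$-modules in cohomological degrees $[0,\nu m-2]$. By Lemma 3(a) they have the same resolution over $A$. Hence $C\simeq Q/xQ$ as $A$-modules.

On $Q/xQ$ the element $x$ acts as zero. A complex over $R$ is quasi-isomorphic to the sum of its shifted cohomology groups, and $H^0(C)=H^0(N)=R$. So the $A$-module $R$ is a direct summand of $C$ in the derived category.

By Proposition 2, $j_!R$ lies in the thick subcategory generated by $\iota_!R_N$. Both objects therefore generate $\mathcal T$, and their endomorphism algebras are derived Morita equivalent. The opposites of these algebras are $C_*(\Omega M)$ and $\mathcal A(N)$. The Hochschild statements follow from the results quoted above.

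**(2)** Write $\mathbb H=\mathbb H(N;R)$. All $a_\alpha$ are at most $n$, since $\dim N<\nu n$.

If $n=1$, then all $a_\alpha=1$. The cocycles $t^l\phi^0_{\beta\alpha}$ and $t^l\psi^0_{\beta\alpha}$ span a subalgebra of $\mathcal E$ that maps isomorphically onto its homology. So $\mathcal A(N)$ is formal. By (1), formality implies $HH_*(\mathbb H)\cong H_*(LM)$.

It remains to exclude this isomorphism when $n\ge2$. Note that $\mathbb H/[\mathbb H,\mathbb H]$ is a direct summand of $HH_*(\mathbb H)$.

*Case 1: the $a_\alpha$ take at least two values.* For each value $a$, define a map from $\mathbb H$ to a graded matrix algebra over $R$. Send $\phi^0_{\beta\alpha}$ with $a_\alpha=a_\beta=a$ to the corresponding matrix unit, and send all other basis elements to zero. This is an algebra homomorphism, because $\phi^0_{\beta\alpha}$ exists only when $a_\beta\le a_\alpha$. The resulting supertraces are linearly independent on the degree zero part of $\mathbb H/[\mathbb H,\mathbb H]$. Thus $HH_*(\mathbb H)$ has dimension at least 2 in degree zero, whereas $LM$ is connected.

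*Case 2: all $a_\alpha$ equal some $a\ge2$.* Killing $t$ and all the $\psi^i_{\beta\alpha}$ maps $\mathbb H$ onto a graded matrix algebra over $R[x]/(x^a)$. The supertrace of $\phi^1_{\alpha\alpha}$ is $\pm x\ne0$. So $HH_*(\mathbb H)$ is nonzero in degree $-\nu$, where $H_*(LM)$ vanishes.

*Case 3: all $a_\alpha=1$.* Then $\mathbb H$ is a graded matrix algebra over $\Lambda(\psi)\otimes R[t]$. By Morita invariance and the Künneth formula, $HH_*(\mathbb H)$ has infinite rank over $R[t]$. A graded $R[t]$-module of dimension at most $c$ in every degree has rank at most $c|t|$. So the dimensions of $HH_*(\mathbb H)$ are unbounded.

On the other hand, Theorem A(2) for a point gives $\dim H_i(\Omega M)\le1$ for all $i$. The Serre spectral sequence of $\Omega M\to LM\to M$ then gives
$$\dim H_i(LM)\le m\quad\text{for all } i.\tag{6.1}$$
This settles the last case.

**(3)** By Corollary 4, $\mathbb H[t^{-1}]$ is an algebra of $2\times2$ matrices over $\mathbb F_2[z]/(z^l)\otimes\mathbb F_2[v^{\pm1}]$, where
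$$(z,l,v)=\big(H^2,\tfrac{n+1}2,Y\big)\ \text{ for } n \text{ odd},\qquad (z,l,v)=(HY,\,n,\,Y^2)\ \text{ for } n\text{ even}.$$
For odd $n$ this follows from the proof of the corollary. For even $n$, the unit $Y$ conjugates $T$ to $1+T$. The corner algebra at $T$ has basis $H^iY^jT$, with $0\le i<n$, $j\in\mathbb Z$ and $i+j$ even, which gives the claim.

Since $n\ge2$, we have $l\ge2$. Hence $HH_*(\mathbb H)[t^{-1}]=HH_*(\mathbb H[t^{-1}])$ has infinite rank over $\mathbb F_2[t^{\pm1}]$. As in Case 3, the dimensions of $HH_*(\mathbb H)$ are unbounded. By (6.1), no shift of it is isomorphic to $H_*(L\mathbb CP^n;\mathbb F_2)$. ∎
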